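\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage,microtype}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}{\textbf}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\Lw}{\mathcal L_{\omega_1\omega}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\G}{\mathsf G}
\newcommand{\MOD}{\mathsf{Mod}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Imag}{\mathsf{Imag}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\ang}[1]{\langle #1\rangle}
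\newcommand{\hq}{/\!\!/\mathsf G}
\newcommand{\Desc}[1]{(\mathrm{Desc}_{#1})}
\newcommand{\Sec}[1]{(\mathrm{Sec}_{#1})}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\cosk}{cosk}

\title{Borel families, descent, and strong conceptual completeness\\ for $\mathcal L_{\omega_1\omega}$ in all finite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen proved that the imaginary sorts of a countable $\Lw$-theory are equivalent to the fiberwise countable Borel actions of its groupoid of countable models. We strengthen this theorem in two directions at once. First, the groupoid may be the isomorphism groupoid of an arbitrary Borel family of countable structures, with no openness or saturation hypothesis. Second, countable sets may be replaced by countable homotopy $n$-types for any finite $n$, on which the groupoid acts only up to coherent Borel homotopy. The statement for $n=\infty$ is false. We also obtain a descent theorem for $\Lw$, and show that smooth equivalence relations have no higher Borel cohomology with countable coefficients.
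\end{abstract}

\section{Introduction}

Strong conceptual completeness, in Makkai's terminology \cite{M88}, is the property of a logic that each theory can be rebuilt from a suitably structured collection of its models. Chen \cite{C17} established it for $\Lw$, using the standard Borel groupoid of all models on initial segments of $\N$. We show that any Borel listing of the models will do, and that the resulting correspondence between syntax and semantics extends from sets to groupoids and to all truncated homotopy types.

Let $\cL$ be a countable relational language. Write $\Mod(\cL)$ for the standard Borel space of $\cL$-structures on initial segments of $\N$ (including $\N$), and $\MOD(\cL)$ for the groupoid of isomorphisms between them. A \defn{Borel family} is a Borel map $x\mapsto M_x$ from a standard Borel space $X$ to $\Mod(\cL)$. Its \defn{isomorphism groupoid} $\G$ has $X$ as its space of objects, and the isomorphisms $M_x\cong M_y$ as its morphisms $x\to y$. Its \defn{theory} $\cT$ consists of the $\Lw$-sentences true in every $M_x$.

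An \defn{imaginary sort} is a quotient of a countable disjoint union of $\Lw$-definable sets by a definable equivalence relation. Modulo $\cT$, these sorts and the definable functions between them form a category $\Imag(\cT)$; see \cite[\S4]{C17}. Each sort $A$ gives a $\G$-space
\[
\den A=\{(x,a)\mid x\in X,\ a\in A^{M_x}\}.
\]
Let $\Act(\G)$ be the category of fiberwise countable standard Borel $\G$-spaces and equivariant Borel maps. We begin with the lowest-dimensional case of our result.

\begin{theorem}\label{thm:sets}
For every Borel family, $\den-:\Imag(\cT)\to\Act(\G)$ is an equivalence of categories. Hence every Borel functor from $\G$ to the groupoid of countable models of a countable theory $\cT'$ is Borel naturally isomorphic to one induced by an interpretation of $\cT'$ in $\cT$.
\end{theorem}

When $X\subseteq\Mod(\cL)$ is the space of all models of a countable theory, this is the main theorem of \cite{C17}, which extends the result of Harrison-Trainor, Miller and Montalb\'an \cite{HMM} for a single isomorphism class. The most general earlier version we know is \cite[Theorem~1.4]{C23}. It applies to \'etale families with $\Sigma_1$ saturations, an openness hypothesis which forces the class of structures listed to be Borel. Theorem~\ref{thm:sets} applies to every analytic class. Even for a Borel class, it covers groupoids which are not Borel equivalent to any open quasi-Polish groupoid (Remark~\ref{rmk:nonopen}).

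The theorem has a syntactic consequence. Let $\cL\subseteq\cL'$ be countable languages, let $\cT'$ be a countable $\cL'_{\omega_1\omega}$-theory, and let $A$ be an imaginary sort of $\cT'$. A \defn{descent datum} on $A$ assigns a bijection $\theta_{N,N'}:A^N\to A^{N'}$ to any two countable models $N,N'$ of $\cT'$ with the same $\cL$-reduct. It must be uniformly definable in the joint expansion $(N,N')$ and satisfy $\theta_{N',N''}\theta_{N,N'}=\theta_{N,N''}$.

\begin{corollary}\label{cor:descent}
For every descent datum $\theta$ on $A$, there is a $\cT'$-definable bijection between $A$ and an imaginary sort defined in the language $\cL$, which carries $\theta$ to the identity.
\end{corollary}

This is the $\Lw$ analog of the descent theorems of Zawadowski \cite{Zaw} and Makkai \cite{M93} for finitary logic.

We now pass to higher dimensions. An action of $\G$ on sets is the same as a covering of its nerve $N\G$, while an action on homotopy types, up to coherent homotopy, is a Kan fibration over $N\G$. A Kan complex is \defn{$n$-truncated} if its homotopy groups above degree $n$ vanish at every base point. For $0\le n<\infty$, consider the following two categories.
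\begin{itemize}
\item The objects of $\Act_n(\G)$ are the Kan fibrations $E\to N\G$ with $n$-truncated fibers $E_x$, where $E$ is a simplicial standard Borel space and the projection is Borel and countable-to-one in each degree. Its morphisms are the Borel simplicial maps over $N\G$.
\item The objects of $\Imag_n(\cT)$ are the simplicial objects $A$ of $\Imag(\cT)$ such that each $A^{M_x}$ is an $n$-truncated Kan complex. Its morphisms are the definable simplicial maps.
\end{itemize}
In either category, a \defn{weak equivalence} is a morphism which is a homotopy equivalence over each $x\in X$. For $A\in\Imag_n(\cT)$, the groupoid acts strictly on $\den A$, and the homotopy quotient $\den A\hq$ (see Section~\ref{sec:fib}) belongs to $\Act_n(\G)$. Here is the main theorem.

\begin{theorem}\label{thm:main}
For every Borel family and every finite $n\ge0$, the functor
\[
\Imag_n(\cT)\longrightarrow\Act_n(\G),\qquad A\longmapsto\den A\hq,
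\]
induces an equivalence of homotopy categories, and indeed of the $\infty$-categories obtained by inverting the weak equivalences. Every object of $\Act_n(\G)$ is Borel fiber homotopy equivalent to $\den A\hq$ for some $A\in\Imag_n(\cT)$.
\end{theorem}

Thus a Borel construction of countable $n$-types from structures, which respects isomorphisms only up to coherent homotopy, is equivalent to a strictly functorial construction given by formulas. For $n=0$, taking $\pi_0$ gives back Theorem~\ref{thm:sets}. For $n=1$, the theorem turns Borel pseudofunctors with values in countable groupoids into definable groupoids. The range of $n$ cannot be enlarged:

\begin{theorem}\label{thm:infty}
Theorem~\ref{thm:main} fails if truncatedness is omitted from both categories, even for the groupoid of all countable models of a countable theory.
\end{theorem}

The main difficulty is that a Borel surjection need not have a Borel section. The following by-product shows it in its simplest form. A Borel $k$-cochain on an equivalence relation is a Borel function on $(k+1)$-tuples of equivalent points, with the usual alternating coboundary.

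\begin{theorem}\label{thm:smooth}
Let $k\ge1$. On a smooth Borel equivalence relation, every Borel $k$-cocycle with values in a countable abelian group is the coboundary of a Borel cochain.
\end{theorem}

With a Borel selector, one would prove this by coning each class off to its selected point. Without one, we use a cone only inside a single fiber, to verify the hypothesis of a coloring lemma. This lemma is proved by the Gandy--Harrington argument of Kechris, Solecki and Todorcevic \cite{KST} (see \cite{Lec} for hypergraphs). It is made invariant by Vaught transforms \cite{Vau}, which are also the source of definability in \cite{C17}. The new ingredient is a descending induction on coskeleta, in which each application of the lemma lowers the dimension by one. This gives local sections of $n$-truncated fibrations, assuming descent in dimension $n$. Local sections in turn give descent in dimension $n+1$. That step uses families with no openness property, so the two generalizations are proved together.

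We mention some further related work.
\begin{itemize}
\item Definable groupoids as generalized imaginaries are due to Hrushovski \cite{Hru}, in finitary logic. See Kamensky \cite{Kam} for higher versions.
\item The one-object, abelian case of Theorem~\ref{thm:main} is akin to the comparisons between Borel and continuous or sheaf cohomology of groups by Wigner \cite{Wig} and by Austin and Moore \cite{AM}.
\item Borel cohomology of equivalence relations is studied in \cite{BILV}, and sheaves on the category of analytic spaces in \cite{HLS}.
\end{itemize}

Section~\ref{sec:fib} sets up the homotopy theory of Borel fibrations, and Section~\ref{sec:color} proves the coloring lemma. Section~\ref{sec:desc} draws formal consequences from descent, and Section~\ref{sec:local} carries out the induction. The positive results above are deduced in Section~\ref{sec:naming}, and Section~\ref{sec:examples} contains the counterexamples.

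\section{Analytic spaces and countable fibrations}\label{sec:fib}

This section checks that elementary obstruction theory can be done in a Borel way when fibers are countable. We refer to \cite{Kec} for descriptive set theory and to \cite{GJ} for simplicial sets.

An \defn{analytic space} is a measurable space isomorphic to an analytic subset of a Polish space. Its measurable subsets are called Borel. By Lusin separation, a Borel surjection between analytic spaces is a quotient map of measurable spaces. A Borel map to $\N$ defined on a subspace extends to a Borel map on the whole space. \emph{All maps between analytic spaces, including lifts and homotopies, are understood to be Borel. From now on the base $X$ of a family may be any analytic space.}

A map $p:E\to Z$ of analytic spaces is \defn{countable} if there is a \defn{labeling} $\ell:E\to\N$ such that $(p,\ell)$ is injective and has Borel image in $Z\times\N$. For standard Borel spaces this means that $p$ is countable-to-one, by the Lusin--Novikov theorem. Countable maps send Borel sets to Borel sets, and are closed under composition and pullback. Any map over $Z$ between two spaces countable over $Z$ is itself countable.

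Homotopical terms such as ``Kan fibration'', applied to simplicial analytic spaces, refer to the underlying simplicial sets. An analytic space is regarded as a constant simplicial object. A \defn{countable fibration} is a Kan fibration $p:E\to B$ of simplicial analytic spaces which is countable in each degree. It is \defn{$n$-truncated} if its fibers are. Equivalently, it has the right lifting property against $\partial\Delta^k\subseteq\Delta^k$ for all $k\ge n+2$.

For finite simplicial sets $L'\subseteq L$, the map
\begin{equation}\label{eq:cotensor}
E^L\longrightarrow E^{L'}\times_{B^{L'}}B^L
\end{equation}
is again a countable fibration, because a lift of a map $\Delta^k\times L\to B$ is specified by finitely many labels subject to Borel conditions. It is $n$-truncated if $p$ is, and it is a trivial fibration if $L'\subseteq L$ is anodyne. We write $E^L_B=E^L\times_{B^L}B$ for the fiberwise power. Given $K\to B$, a \defn{lift on $K$} is a map $K\to E$ over $B$. Let $\Gamma(K,E)$ be the simplicial set whose $m$-simplices are the lifts on $K\times\Delta^m$.

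\begin{lemma}\label{lem:lift}
Let $p:E\to B$ be a countable fibration, and let $K'\subseteq K$ be simplicial analytic spaces over $B$.
\begin{enumerate}
\item[(a)] Suppose $p$ has the right lifting property against $\partial\Delta^k\subseteq\Delta^k$ whenever $K\setminus K'$ contains a nondegenerate $k$-simplex. Then every lift on $K'$ extends to $K$.
\item[(b)] If $L'\subseteq L$ is an anodyne inclusion of finite simplicial sets, then for any map $K\times L\to B$, every lift on $K\times L'$ extends to $K\times L$.
\item[(c)] $\Gamma(K,E)\to\Gamma(K',E)$ is a Kan fibration between Kan complexes.
\item[(d)] A fiberwise weak equivalence between countable fibrations over $B$ has a Borel homotopy inverse over $B$.
\item[(e)] Every lift on $K'$ extends to some subcomplex $W\supseteq K'$ of $K$ which is Borel in each degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a lift $s$ on $K'$, extend $\ell\circ s$ in each degree to a map $t:K_k\to\N$.

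For (a), extend $s$ by induction on the degree. For a nondegenerate simplex $\sigma$, consider the simplices of $E$ over its image which have the boundary already chosen. There is at least one. Take the one labeled $t(\sigma)$ if there is such, and otherwise the one with least label. The values on degenerate simplices are forced.

Parts (b) and (c) follow by applying (a) to the trivial fibrations \eqref{eq:cotensor}. By (a) again, a countable trivial fibration has a section which is a homotopy inverse over its target. For a fiberwise weak equivalence $E\to E'$, both projections from the mapping path space $E\times_{E'}(E')^{\Delta^1}_B$ are countable trivial fibrations. This gives (d).

For (e), let $\tilde s(\sigma)$ be the simplex labeled $t(\sigma)$ over the image of $\sigma$, when it exists. Let $W_k$ consist of those $\sigma\in K_k$ for which $\theta\mapsto\tilde s(\theta^*\sigma)$ is an everywhere defined simplicial map $\Delta^k\to E$. This is a countable conjunction of Borel conditions.
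\end{proof}

Let $K$ be a simplicial analytic $\G$-space, with fibers $K_x$. A $k$-simplex of the \defn{homotopy quotient} $K\hq$ is a pair $(\sigma,a)$, where $\sigma=(x_0\to\dots\to x_k)$ is in $N\G$ and $a$ is a $k$-simplex of $K_{x_0}$. Simplicial operators act by
\[
\theta^*(\sigma,a)=\bigl(\theta^*\sigma,\ (x_0\to x_{\theta(0)})\cdot\theta^*a\bigr).
\]
The pullback of $K\hq\to N\G$ along $\sigma:\Delta^k\to N\G$ is $\Delta^k\times K_{x_0}$. Hence the construction sends fiberwise Kan fibrations to Kan fibrations. It also preserves pullbacks, pushouts, unions, and products with a fixed simplicial set.

\section{Invariant covers by independent sets}\label{sec:color}

In this section we show that a coloring which exists in each fiber separately can be chosen uniformly, and then invariantly. We use standard effective descriptive set theory: the $\Pi^1_1$ coding of $\Delta^1_1$ sets and number uniformization \cite[Ch.~4]{Mos}, and the first reflection theorem and the Gandy--Harrington topology \cite{HMS,HKL}. Write $\cN=\N^\N$.

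\begin{lemma}\label{lem:color}
Let $Z\to B$ be a map of analytic spaces, and let $H_i\subseteq\bigsqcup_{m\ge1}Z^m_B$ be analytic sets for $i\in\N$, where $Z^m_B$ is the fiber power. Call a set \defn{$i$-independent} if it does not contain all the entries of any tuple in $H_i$. Suppose that each fiber $Z_b$ is a countable union of Borel subsets, each $i$-independent for some $i$. Then so is $Z$.
\end{lemma}

\begin{proof}
We may assume that $Z\subseteq\cN\times\cN$, that the map is the first projection, and, by relativizing, that $Z$ and the sequence $(H_i)$ are $\Sigma^1_1$. Let $P(b,z,i,e)$ say that $e$ codes a $\Delta^1_1(b)$ set $C\subseteq\cN$ such that $z\in C$ and $\{b\}\times C$ is $i$-independent. This relation is $\Pi^1_1$.

We claim that every $(b,z)\in Z$ satisfies $P$ for some $i,e$. Otherwise, for some $b$, the $\Sigma^1_1(b)$ set $U_0\subseteq Z_b$ of exceptions is nonempty. Work in the fiber over $b$, with the Gandy--Harrington topologies relative to $b$. These are Baire, so some $i$-independent Borel set $C\subseteq Z_b$ is comeager in a nonempty $\Sigma^1_1(b)$ set $U\subseteq U_0$.

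If $U$ were $i$-independent, reflection would put it inside an $i$-independent $\Delta^1_1(b)$ set, contrary to the definition of $U_0$. So $H_i\cap U^m$ is nonempty for some $m$. It is open in the Gandy--Harrington topology of $\cN^m$, for which the coordinate projections are continuous and open. Therefore comeagerly many of its points have all coordinates in $C$. This contradicts the independence of $C$.

By number uniformization, choose $(i,e)$ as a function of $(b,z)\in Z$ so that $P$ holds and each level set has analytic complement in $Z$. Each level set is the intersection of the complements of the others, so it is analytic as well, and hence Borel in $Z$. The level set of $(i,e)$ is $i$-independent, because every tuple in $H_i$ lies in a single fiber.
\end{proof}

Let $\X$ be the home sort. A \defn{basic sort} is a countable disjoint union $I=\bigsqcup_c\X^{k_c}$. We regard it as a $\MOD(\cL)$-space, with fibers $I(M)=\bigsqcup_cM^{k_c}$ contained in the countable set $I(\N)=\bigsqcup_c\N^{k_c}$. A \defn{subsort} of $I$ is given by one formula for each summand. Products of $\MOD(\cL)$-spaces are taken fiberwise.

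\begin{lemma}\label{lem:invcolor}
Let $Z$ be an analytic $\MOD(\cL)$-space, $I$ a basic sort, and $H\subseteq I\times\bigsqcup_{m\ge1}Z^m$ an invariant analytic set. For $i\in I(M)$, define $i$-independence in $Z(M)$ using the section $H_i$. Suppose that each $Z(M)$ is a countable union of Borel sets, each $i$-independent for some $i\in I(M)$.

Then there are a basic sort $I'$, an equivariant map $\rho:I'\to I$, and an invariant Borel set $S\subseteq I'\times Z$ such that, for every $M$, the sections $S_{i'}$ for $i'\in I'(M)$ cover $Z(M)$, and each $S_{i'}$ is $\rho(i')$-independent.
\end{lemma}

\begin{proof}
For $i\in I(\N)$, let $H'_i$ consist of the tuples $\bar z$, over any $M$, such that either $i\notin I(M)$ or $(i,\bar z)\in H$. Lemma~\ref{lem:color} gives a Borel cover $Z=\bigcup_{l\in\N}C_l$ and elements $i_l\in I(\N)$ with the following property: if $C_l\cap Z(M)$ is nonempty, then $i_l\in I(M)$ and $C_l\cap Z(M)$ is $i_l$-independent.

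Let $I'(M)$ consist of the tuples $i'=(i,l,\bar b,\bar a)$ with $i\in I(M)$, $l\in\N$, $\bar b\in\N^k$ and $\bar a\in M^k$ for some $k$. Isomorphisms act on $i$ and $\bar a$ only, so $I'$ is a basic sort. Put $\rho(i')=i$. A permutation $g$ of the underlying set of $M$ is an isomorphism $M\cong gM$. Let $U_{\bar a,\bar b}=\{g\in\Sym(M)\mid g\bar a=\bar b\}$, and define
\[
z\in S_{i'}\iff U_{\bar a,\bar b}\ne\emptyset\ \text{ and }\ \forall^*g\in U_{\bar a,\bar b}\ (gi=i_l\text{ and }gz\in C_l).
\]
The set $S$ is Borel, since category quantifiers preserve Borel sets \cite[16.1]{Kec}. It is invariant, since $U_{h\bar a,\bar b}=U_{\bar a,\bar b}h^{-1}$.

For finitely many points of $S_{i'}$, a single $g$ sends them all into $C_l$ and sends $i$ to $i_l$. So $S_{i'}$ is $i$-independent, by invariance of $H$. Finally, let $z\in Z(M)$. The countably many Borel sets $\{g\mid gi=i_l,\ gz\in C_l\}$, for $i\in I(M)$ and $l\in\N$, cover $\Sym(M)$. One of them is comeager in some nonempty $U_{\bar a,\bar b}$, so $z$ lies in some $S_{i'}$.
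\end{proof}

We will use the Lopez-Escobar theorem in the following form, for an arbitrary family.

\begin{lemma}\label{lem:LE}
Let $I$ be a basic sort and $J\subseteq U\subseteq\den I$, where $J$ is analytic and $\G$-invariant and $\den I\setminus U$ is analytic. Then $J\subseteq\den{I'}\subseteq U$ for some subsort $I'$ of $I$. Consequently, for imaginary sorts $A,B$, every invariant Borel subset of $\den A$ and every equivariant map $\den A\to\den B$ is definable.
\end{lemma}

\begin{proof}
Map $J$ and $\den I\setminus U$ into the $\MOD(\cL)$-space $I$ by $(x,i)\mapsto(M_x,i)$, and saturate their images. The two resulting analytic sets are disjoint, because every isomorphism $M_x\cong M_y$ belongs to $\G$. They are separated by an invariant Borel set \cite[14.14]{Kec}. By the Lopez-Escobar theorem \cite{Lop}, such a set is defined on each summand by an $\Lw$-formula; see \cite[\S7]{C17} for the version which includes finite structures. For the last assertion, apply this with $J=U$ equal to the set of representatives of the given subset, or of the graph of the given map.
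\end{proof}

\section{Descent along coskeleta}\label{sec:desc}

For a surjection $q:P\to Z$ of analytic spaces, the \defn{\v Cech nerve} $\check C(q)$ has $P^{k+1}_Z$ as its space of $k$-simplices. This section derives consequences of the following statement, which will be proved in the next one.
\begin{quote}
$\Desc n$\quad For every such $q$ and every $n$-truncated countable fibration $Q\to Z$, each map $\check C(q)\to Q$ over $Z$ is homotopic over $Z$ to one which factors through $Z$.
\end{quote}
The arguments are Borel versions of familiar ones. In particular, the retraction in Lemma~\ref{lem:cosk} is the device used to pass from \v Cech nerves to hypercovers in \cite[Appendix~A]{DHI}.

\begin{lemma}\label{lem:diag}
Assume $\Desc n$. Let $q:K\to K'$ be a map of simplicial analytic spaces which is surjective in each degree. Let $D$ be the diagonal of the bisimplicial space $k\mapsto\check C(q_k)$, so that $D_k=(K_k)^{k+1}_{K'_k}$. Then $\Gamma(K',E)\to\Gamma(D,E)$ is a weak equivalence for every $n$-truncated countable fibration $E\to K'$.
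\end{lemma}

\begin{proof}
Let $\cW$ be the class of maps $U\to U'$ such that $\Gamma(U',Q)\to\Gamma(U,Q)$ is a weak equivalence for every $n$-truncated countable fibration $Q\to U'$. It has three properties.

(1) \emph{It contains every \v Cech nerve $\check C\to Z$ of a surjection.} Suppose we are given $a:\partial\Delta^m\to\Gamma(Z,Q)$ and an extension $b:\Delta^m\to\Gamma(\check C,Q)$ of its image, where $m\ge0$. Let $Q'\to Z$ be the pullback of $Q^{\Delta^m}_Z\to Q^{\partial\Delta^m}_Z$ along $a$. Then $b$ is a map $\check C\to Q'$ over $Z$. By $\Desc n$, it is homotopic relative to $\partial\Delta^m$ to the image of an extension of $a$. This lifting property characterizes weak equivalences of Kan complexes.

(2) \emph{It is closed under products with a finite simplicial set $L$.} Given $Q\to U'\times L$, put $Q'=U'\times_{(U'\times L)^L}Q^L$. This is an $n$-truncated countable fibration over $U'$, and $\Gamma(U\times L,Q)=\Gamma(U,Q')$ naturally in $U$.

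(3) \emph{It is closed under gluing.} That is, given a map between two pushout squares along inclusions, or between two increasing sequences, whose components are in $\cW$, the induced map of pushouts or unions is in $\cW$. Indeed, by Lemma~\ref{lem:lift}(c), $\Gamma$ turns these colimits into pullbacks along Kan fibrations and limits of towers of Kan fibrations. Both preserve weak equivalences of Kan complexes.

These are the properties used in the realization lemma \cite[IV.1.7]{GJ}, whose proof we recall. Put $C_k=\check C(q_k)$, and $C_k^r=s_0C_{k-1}\cup\dots\cup s_rC_{k-1}$ for $r<k$. Then $C_k^0\cong C_{k-1}$, and $C_k^{r+1}$ is the pushout of
\[
C_k^r\xleftarrow{\ s_{r+1}\ }C_{k-1}^r\subseteq C_{k-1}.
\]
The diagonal $D$ is built from $C_0$ by successively attaching $C_k\times\Delta^k$ along $C_k\times\partial\Delta^k\cup C_k^{k-1}\times\Delta^k$. The same recipe, with the constant objects $K'_k$ in place of $C_k$, builds $K'$. By (1), each $C_k\to K'_k$ is in $\cW$. By (2), (3) and induction, so is $D\to K'$.
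\end{proof}

Recall that a $k$-simplex of $\cosk_jF$ is a map $\sk_j\Delta^k\to F$.

\begin{lemma}\label{lem:cosk}
Assume $\Desc n$, and let $E\to N\G$ be an $n$-truncated countable fibration. Let $F$ be a simplicial analytic $\G$-space over an analytic $\G$-space $I$. Form coskeleta fiberwise over $I$, with $\cosk_{-1}F=I$. Let $j\ge0$, let $K=\cosk_jF$, and let $K'$ be its image in $\cosk_{j-1}F$. Then every lift $K\hq\to E$ is homotopic over $N\G$ to one which factors through $K'\hq$.
\end{lemma}

\begin{proof}
Form $D$ from $q:K\to K'$ as above. Let $\pi:D\to K'$ be the projection and $\delta:K\to D$ the diagonal inclusion. In degrees $k\le j$, put $r(a_0,\dots,a_k)=a_0$. This commutes with the simplicial operators between these degrees: every such operator other than an identity factors through a degree below $j$, where $q$ is injective. Since $K$ is $j$-coskeletal over $I$, the map $r$ extends uniquely to a map $D\to K$ over $I$, which is equivariant. By coskeletality, $r\delta=1$ and $qr=\pi$.

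Now pass to homotopy quotients, noting that $D\hq$ is the diagonal associated with $K\hq\to K'\hq$. Given a lift $s$ on $K\hq$, Lemma~\ref{lem:diag} gives a lift $s'$ on $K'\hq$ with $sr\simeq s'\pi$. Composing with $\delta$ gives $s\simeq s'q$.
\end{proof}

\section{Local sections of truncated fibrations}\label{sec:local}

In this section we prove $\Desc n$ together with the following statement.
\begin{quote}
$\Sec n$\quad For every family and every $n$-truncated countable fibration $p:E\to N\G$, there are a subsort $I$ of a basic sort and a map $\den I\hq\to E$ over $N\G$ which is surjective on vertices.
\end{quote}
Informally, every point of $E$ is fixed, up to coherent homotopy, by the isomorphisms fixing some finite tuple, and this is so uniformly in the structure.

\begin{theorem}\label{thm:induction}
$\Desc n$ and $\Sec n$ hold for all $n\ge0$.
\end{theorem}

Fix a family and an $n$-truncated countable fibration $p:E\to N\G$. We need three constructions.

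First, for a simplicial set $K$, let $RK$ be obtained by attaching a filler to every horn $\Lambda^m_t\to K$ with $m\ge2$, and repeating this $\omega$ times. Then $RK$ is a Kan complex with the same vertices as $K$, and $K\subseteq RK$ is a weak equivalence. The functor $R$ preserves inclusions, directed unions and disjoint unions. It takes simplicial analytic spaces to simplicial analytic spaces, since the horns of each shape form an analytic space, and it respects groupoid actions.

Second, for $M\in\Mod(\cL)$, let $O(M)$ be the space of pairs $(x,g)$ with $g:M_x\cong M$. There is a map $\cosk_0O(M)\to N\G$, sending $(x_t,g_t)_{t\le k}$ to the chain with arrows $g_{t+1}^{-1}g_t$. Let
\[
Y(M)=\cosk_0O(M)\times_{N\G}E.
\]
An isomorphism $M\cong M'$ acts by composition with the $g_t$. This makes $Y$ a simplicial analytic $\MOD(\cL)$-space, and the projection $Y\to E$ is invariant. We also regard $Y$ as a $\G$-space, with fibers $Y(M_x)$.

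A vertex of $Y(M_x)$ is a pair $v=(g,e)$, where $e$ is a vertex of $E$ and $g:p(e)\to x$ is in $\G$. Let $\kappa(v)$ be the set of endpoints of the edges of $E$ which start at $e$ and lie over $g$. This is the vertex set of a connected component of $E_x$. The relation $e'\in\kappa(v)$ is Borel, because $p$ is countable.

Third, for a set $V\subseteq Y(M)_j$ of $j$-simplices, let $\ang V\subseteq Y(M)\times\Delta^j$ be the subcomplex generated by the simplices $(v,\mathrm{id}_{[j]})$ with $v\in V$. Its nondegenerate simplices are the pairs $(v|t,t)$, where $t\subseteq[j]$ is nonempty and $v|t$ is the corresponding face of some $v\in V$. Put
\[
\Theta_j(V)=\cosk_jR\ang V.
\]
This construction preserves inclusions and directed unions. Every vertex of $\Theta_j(V)$ has an underlying vertex in $Y(M)$, so $\kappa$ is defined on it when $M=M_x$. A lift $s$ is \defn{admissible} if $s(v)\in\kappa(v)$ for every vertex $v$ of its domain.

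A \defn{$j$-cover} is a basic sort $I$ together with an invariant Borel set $V\subseteq I\times Y_j$ such that, for every $M\in\Mod(\cL)$, the sections $V_i$ for $i\in I(M)$ cover $Y(M)_j$. In this case $\Theta_j(V)$ denotes the simplicial analytic $\G$-space with fibers $\bigsqcup_{i\in I(M_x)}\Theta_j(V_i)$. The cover is \defn{good} if there is an admissible lift $\Theta_j(V)\hq\to E$. We will construct good $j$-covers by descending induction on $j$.

\begin{lemma}\label{lem:base}
There is a good $(n+1)$-cover.
\end{lemma}

\begin{proof}
Take $I=\X^0$ and $V=Y_{n+1}$. The invariant projection $Y\to E$ induces a map $\epsilon:Y\hq\to E$. A $k$-simplex of $Y\hq$ determines two chains in $\G$: its image $x'_0\to\dots\to x'_k$ under $p\epsilon$, and its projection $x_0\to\dots\to x_k$. It also provides morphisms $g_t:x'_t\to x_0$. The composites $x'_t\to x_0\to x_t$ join the two chains in a commutative ladder, and these ladders form a homotopy from $p\epsilon$ to the projection. Lift this homotopy, starting at $\epsilon$, by Lemma~\ref{lem:lift}(b). It ends at an admissible lift on $Y\hq$, which gives one on $\ang V\hq$.

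The space $R\ang V\hq$ is built from $\ang V\hq$ by attaching spaces $(H\hq)\times\Delta^m$ along $(H\hq)\times\Lambda^m_t$, where $H$ is a $\G$-space of horns. So the lift extends to it by Lemma~\ref{lem:lift}(b). This space agrees with $\Theta_{n+1}(V)\hq$ in degrees at most $n+1$. Since $p$ is $n$-truncated, Lemma~\ref{lem:lift}(a) extends the lift from their common $(n+1)$-skeleton to $\Theta_{n+1}(V)\hq$.
\end{proof}

Now let $(I,V)$ be a $j$-cover with $j\ge1$. For $i\in I(M)$, let $\Theta'_i$ be the image of $\Theta_j(V_i)$ in $\cosk_{j-1}R\ang{V_i}$. Identify $\Delta^{j-1}$ with the face of $\Delta^j$ opposite the last vertex. Then $\Theta'_i$, and $\Theta_{j-1}(S)$ for any $S\subseteq Y(M)_{j-1}$, are subcomplexes of
\[
F(M)=\cosk_{j-1}R\bigl(Y(M)\times\Delta^j\bigr).
\]
The next lemma concerns one structure at a time, and so is free to choose a cone point.

\begin{lemma}\label{lem:cone}
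For every $M$, the space $Y(M)_{j-1}$ is a countable union of Borel sets $S$, each of which satisfies $\Theta_{j-1}(S)\subseteq\Theta'_i$ for some $i\in I(M)$.
\end{lemma}

\begin{proof}
We may assume that $O(M)$ is nonempty; fix $o\in O(M)$. The projection $Y(M)\to\cosk_0O(M)$ is a countable fibration. So for $z\in Y(M)_{j-1}$ lying over $(o_0,\dots,o_{j-1})$, there is a $j$-simplex over $(o_0,\dots,o_{j-1},o)$ whose face opposite the last vertex is $z$. Let $c(z)$ be the one with least label. Partition $Y(M)_{j-1}$ into countably many Borel sets, according to the labels of the faces $c(z)|t$ for all nonempty $t\subseteq[j]$, and the first $i$ with $c(z)\in V_i$.

Let $S$ be a nonempty piece, with corresponding index $i$. Suppose that $z,z'\in S$ agree on $t\subseteq[j-1]$, where $t$ may be empty. Then $c(z)$ and $c(z')$ agree on $t\cup\{j\}$, since these two faces have the same projection and the same label. It follows that $\ang{c(S)}$ is the cone on $\ang S$. Thus $R\ang{c(S)}$ is a contractible Kan complex, and
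\[
R\ang S\subseteq R\ang{c(S)}\subseteq R\ang{V_i}.
\]
Every map $\sk_{j-1}\Delta^k\to R\ang S$ therefore extends to a map $\sk_j\Delta^k\to R\ang{V_i}$, as required.
\end{proof}

\begin{lemma}\label{lem:step}
Assume $\Desc n$. If $j\ge1$ and there is a good $j$-cover, then there is a good $(j-1)$-cover.
\end{lemma}

\begin{proof}
Let $(I,V)$ be good, and let $\Theta'$ be the $\G$-space with fibers $\bigsqcup_{i\in I(M_x)}\Theta'_i$. Lemma~\ref{lem:cosk} gives a lift $s$ on $\Theta'\hq$. It is admissible, because a homotopy over $N\G$ moves each vertex within a component of its fiber. By Lemma~\ref{lem:lift}(e), $s$ extends to a Borel subcomplex $W$ with
\[
\Theta'\hq\ \subseteq\ W\ \subseteq\ (I\times F)\hq.
\]
After discarding the simplices which have a vertex $v$ with $s(v)\notin\kappa(v)$, we may assume that the extension is admissible.

Define $H\subseteq I\times\bigsqcup_{m\ge1}(Y_{j-1})^m$ as follows. A tuple $(i,z_1,\dots,z_m)$ over $M$ is in $H$ if there are $x\in X$, an isomorphism $h:M\cong M_x$, a simplex $\sigma$ of $N\G$ starting at $x$, and a simplex $\beta$ of $\Theta_{j-1}(\{hz_1,\dots,hz_m\})$ of the same degree, such that
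\[
(\sigma,(hi,\beta))\notin W.
\]
This set is invariant. It is analytic because, for each $m$, the complexes $\Theta_{j-1}(\{z_1,\dots,z_m\})$ are the fibers of a simplicial analytic space over $(Y_{j-1})^m$, which has a Borel map to $F$.

Suppose that $S\subseteq Y(M)_{j-1}$ satisfies $\Theta_{j-1}(S)\subseteq\Theta'_i$. By invariance of $V$, we have $\Theta_{j-1}(hS)\subseteq\Theta'_{hi}$ for every $h:M\cong M_x$. Hence $S$ is $i$-independent. So Lemma~\ref{lem:cone} verifies the hypothesis of Lemma~\ref{lem:invcolor}. We obtain a $(j-1)$-cover $(I',V')$ and an equivariant $\rho:I'\to I$ such that each $V'_{i'}$ is $\rho(i')$-independent.

The map $\rho$ and the inclusions into $F$ induce a map
\[
\Theta_{j-1}(V')\hq\longrightarrow(I\times F)\hq.
\]
Every simplex of $\Theta_{j-1}(V'_{i'})$ lies in $\Theta_{j-1}(S)$ for some finite nonempty $S\subseteq V'_{i'}$. By independence, the map therefore takes values in $W$. Its composite with $s$ is an admissible lift.
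\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:induction}]
We first show that $\Desc n$ implies $\Sec n$. By Lemmas~\ref{lem:base} and~\ref{lem:step}, there is a good $0$-cover $(I,V)$. The set
\[
J=\{(x,i)\in\den I\mid V_i\ne\emptyset\}
\]
is invariant and analytic. Lemma~\ref{lem:cosk} with $j=0$ gives a lift $s$ on $J\hq$ such that $s(x,i)\in\kappa(v)$ for all $v\in V_i$. For each vertex $e$ of $E_x$, the vertex $(1_x,e)$ of $Y(M_x)$ belongs to some $V_i$. So the image of $s$ meets every component of every fiber of $E$.

Extend $s$ to a Borel subcomplex $W\subseteq\den I\hq$ by Lemma~\ref{lem:lift}(e). Let $U$ be the set of $(x,i)$ such that $(\sigma,i)\in W$ for every simplex $\sigma$ starting at $x$. Then $J\subseteq U$, and $U$ has analytic complement. Lemma~\ref{lem:LE} gives a subsort $I'$ with $J\subseteq\den{I'}\subseteq U$. Thus $s$ is defined on $\den{I'}\hq$, and its image still meets every component.

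Finally, let $I''=\bigsqcup_{l\in\N}I'$, and use $s$ on each summand. For a vertex $(x,l,i)$, choose the edge of least label in $E_x$ from $s(x,i)$ to the vertex labeled $l$. If there is no such edge, choose the degenerate edge at $s(x,i)$. By Lemma~\ref{lem:lift}(c), these edges extend to a homotopy of lifts on $\den{I''}\hq$. Its end is surjective on vertices. This proves $\Sec n$.

It remains to prove $\Desc n$, assuming $\Sec{n-1}$ if $n\ge1$. Let $q:P\to Z$ and $Q\to Z$ be as in $\Desc n$, and let $f:\check C(q)\to Q$ be a map over $Z$. For $z\in Z$, the vertices $f(u)$ with $q(u)=z$ all lie in one component of $Q_z$. Let $v(z)$ be the vertex of least label in that component. Since $vq$ is Borel, so is $v$.

Let $E\to\check C(q)$ be the pullback of $Q^{\Delta^1}_Z\to Q\times_ZQ$ along $(f,vq)$. A section of this countable fibration is a homotopy of the required kind. Its fibers are nonempty path spaces of $n$-truncated Kan complexes. If $n=0$ they are contractible, and Lemma~\ref{lem:lift}(a) gives a section.

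If $n\ge1$, the fibers are $(n-1)$-truncated. Embed $Z$ in $2^\N$. For $u\in P$, let $M_u$ be the one-element structure whose unary predicates list the digits of $q(u)$. The isomorphism groupoid $\G$ of this family has nerve $\check C(q)$. By $\Sec{n-1}$, there is a lift $\den I\hq\to E$ which is surjective on vertices, so every $I^{M_u}$ is nonempty. Each summand of $I$ has at most one element in $M_u$. Choosing the first nonempty summand gives an equivariant section of $\den I\to P$, and hence a section of $E$.
\end{proof}

\section{Naming Borel homotopy actions}\label{sec:naming}

We now deduce the positive results of the introduction from Theorem~\ref{thm:induction}.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
The equivalence relation is the kernel of a Borel surjection $q:P\to Z$ onto an analytic space. Let $\Lambda$ be the coefficient group. The usual formulas make every Borel cocycle Borel cohomologous to a normalized one. A normalized $k$-cocycle is a map $\check C(q)\to Z\times K(\Lambda,k)$ over $Z$, where $K(\Lambda,k)$ is the standard Eilenberg--Mac~Lane complex. By $\Desc k$ it is homotopic to a map factoring through $Z$, that is, to the zero cocycle. The prism operator turns the homotopy into a Borel primitive.
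\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
The functor is faithful by the definition of $\cT$, and full by Lemma~\ref{lem:LE}. Given $Z\in\Act(\G)$, apply $\Sec0$ to $Z\hq$ to get an equivariant surjection $\den I\to Z$. Its kernel is definable by Lemma~\ref{lem:LE}, and the quotient sort $A$ satisfies $\den A\cong Z$.

Given a Borel functor $\Phi$ as in the theorem, apply this to $Z=\{(x,a)\mid a\in\Phi(x)\}$. The relations of the structures $\Phi(x)$ form invariant Borel subsets of the fiber powers of $Z$, so they are definable relations on $A$. The translated axioms of $\cT'$ hold in every $M_x$, and therefore belong to $\cT$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:descent}]
Consider the family $N\mapsto N|\cL$, indexed by the models of $\cT'$ in $\Mod(\cL')$. An isomorphism $g:N|\cL\cong N'|\cL$ is also an isomorphism $N\cong gN$, and $gN$ has the same reduct as $N'$. Let $g$ act by the composite of $A^N\to A^{gN}$ with $\theta_{gN,N'}$. This is a Borel action, by the cocycle identity and the isomorphism invariance of $\theta$.

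Theorem~\ref{thm:sets} gives a sort $B$ in the language $\cL$ and an equivariant Borel family of bijections $A^N\cong B^{N|\cL}$. Since $\theta_{N,N}$ is the identity, these bijections commute with $\cL'$-isomorphisms. So they are $\cT'$-definable, by Lemma~\ref{lem:LE}. Equivariance under the identity map $N|\cL=N'|\cL$ says that they carry $\theta_{N,N'}$ to the identity.
\end{proof}

For the main theorem we build a hypercover by imaginary sorts. Abbreviate $\widehat A=\den A\hq$.

\begin{proposition}\label{prop:strict}
Let $B\in\Imag_n(\cT)$, and let $f:E\to\widehat B$ be a morphism of $\Act_n(\G)$ which is a Kan fibration. Then there are $u:A\to B$ in $\Imag_n(\cT)$ and $\phi:\widehat A\to E$ with $f\phi=\widehat u$, such that every $\phi_x:A^{M_x}\to E_x$ is a trivial fibration.
\end{proposition}

\begin{proof}
We construct the skeleta $A^{(k)}$ of $A$, together with $u$ and $\phi$ on them, starting from $A^{(-1)}=\emptyset$. Given $A^{(k-1)}$, let $J$ be the sort of pairs $(a,b)$ consisting of a map $a:\partial\Delta^k\to A^{(k-1)}$ and a $k$-simplex $b$ of $B$ with boundary $ua$. It exists because $\Imag(\cT)$ has finite limits, computed in each model. The assignment $(a,b)\mapsto(\phi a,b)$ defines a map from $\widehat J$ to the target of the fibration
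\[
E^{\Delta^k}\longrightarrow E^{\partial\Delta^k}\times_{\widehat B^{\partial\Delta^k}}\widehat B^{\Delta^k},
\]
where all powers are fiberwise over $N\G$. The pullback $E'\to\widehat J$ is an object of $\Act_n(\G)$. Its vertices over $x$ are the pairs consisting of a map $a:\partial\Delta^k\to(A^{(k-1)})^{M_x}$ and a $k$-simplex of $E_x$ with boundary $\phi a$.

By $\Sec n$, there is a map $\widehat I\to E'$ which is surjective on vertices. The composite $\widehat I\to\widehat J$ comes from an equivariant map $\den I\to\den J$, which is definable by Lemma~\ref{lem:LE}. Use it to attach $I\times\Delta^k$ to $A^{(k-1)}$ along $I\times\partial\Delta^k$. In each degree this adds finitely many disjoint copies of $I$, so the result $A^{(k)}$ is a simplicial imaginary sort. The maps $I\to J$ and $\widehat I\to E'$ extend $u$ and $\phi$ compatibly.

The construction stabilizes in each degree; let $A$ be the union. Every lifting problem for $\phi_x$ against $\partial\Delta^k\subseteq\Delta^k$ is a vertex of $E'$ at stage $k$, and is solved at that stage. So $\phi_x$ is a trivial fibration. In particular, $A^{M_x}$ is an $n$-truncated Kan complex.
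\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assertion follows from Proposition~\ref{prop:strict} with $B$ terminal, and Lemma~\ref{lem:lift}(d).

For the equivalence we use Cisinski's approximation theorem (\cite[3.19]{CiA} and \cite[3.25]{CiB}), as stated in \cite[\S2]{KS}. It concerns a functor $\Phi$ between fibration categories which is \emph{exact}: it preserves the terminal object, fibrations, weak equivalences, and pullbacks along fibrations. Such a functor induces an equivalence of homotopy categories and of simplicial localizations provided that:
\begin{enumerate}
\item[(i)] $\Phi$ reflects weak equivalences;
\item[(ii)] for every $E\to\Phi(B)$, there are a morphism $A\to B$ and weak equivalences $E\leftarrow E''\to\Phi(A)$ which commute over $\Phi(B)$.
\end{enumerate}

Take as fibrations the Kan fibrations in $\Act_n(\G)$, and the maps which are Kan fibrations in every $M_x$ in $\Imag_n(\cT)$. Both are then fibration categories. Indeed, all objects are fibrant, and weak equivalences satisfy 2-out-of-6. Pullbacks along fibrations exist, since homotopy pullbacks preserve $n$-truncatedness, and they preserve fibrations and trivial fibrations. Mapping path spaces factor each morphism as a weak equivalence followed by a fibration. The functor $A\mapsto\widehat A$ is exact by the last paragraph of Section~\ref{sec:fib}, and (i) holds by definition.

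For (ii), factor $E\to\widehat B$ as a weak equivalence $E\to E'$ followed by a fibration. Proposition~\ref{prop:strict} gives $u:A\to B$ and $\phi:\widehat A\to E'$. The map $u$ is a fibration, being a composite of Kan fibrations in each $M_x$. Put
\[
E''=E\times_{E'}(E')^{\Delta^1}_{\widehat B}\times_{E'}\widehat A.
\]
The map $E''\to E\times_{\widehat B}\widehat A$ is a countable fibration, and hence so is $E''\to N\G$. Over each $x$, the projection $E''\to E$ is a trivial fibration, because $\phi_x$ is. Thus $E''\in\Act_n(\G)$. The two composites $E''\to E'$ are homotopic, so $E''\to\widehat A$ is a weak equivalence as well. The two projections commute over $\widehat B$ by construction.
\end{proof}

\section{Counterexamples}\label{sec:examples}

This section shows that truncatedness cannot be dropped, and comments on the class of families allowed. The first example is modeled on the Morel--Voevodsky example of a Postnikov tower which does not converge \cite[\S2.1]{MV}.

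\begin{proof}[Proof of Theorem~\ref{thm:infty}]
Consider the theory which says that the unary predicates $P_1,P_2,\dots$ partition the universe into sets of size two. Let $\G$ be its groupoid of models on $\N$. Let $\chi_k:\G\to\Z/2$ be the Borel functor recording whether an isomorphism reverses the natural order on $P_k$.

Choose a map $c_k:N(\Z/2)\to K(\Z/2,k+1)$ representing the nonzero class in $H^{k+1}(\Z/2;\Z/2)$. Let $L_k$ be the simplicial set whose $m$-simplices are the normalized $\Z/2$-valued $k$-cochains on $\Delta^m$. It is contractible, and the coboundary $L_k\to K(\Z/2,k+1)$ is a Kan fibration. Let $E^k\to N\G$ be its pullback along $c_k\circ N\chi_k$, and let $E$ be the fiber product of all the $E^k$ over $N\G$.

Each $L_k$ is finite in every degree, and has a single simplex in every degree below $k$. So $E\to N\G$ is a Borel Kan fibration which is finite-to-one in each degree. Its fibers are $\prod_{k\ge1}K(\Z/2,k)$.

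Suppose $E$ were connected to some $\den A\hq$ by weak equivalences. By Lemma~\ref{lem:lift}(d), there would be a map $\den A\hq\to E$ over $N\G$, and $A^M$ would have a vertex $a$ for any model $M$. This vertex is represented by a finite tuple. So for some $k$ it is fixed by the automorphism of $M$ which exchanges the two points of $P_k$ and fixes everything else. The corresponding map $N(\Z/2)\to N\G$ then lifts to $\den A\hq$, and hence to $E^k$. Its composite with $N\chi_k$ is the identity. Thus $c_k$ factors through the contractible complex $L_k$, a contradiction.
\end{proof}

\begin{remark}\label{rmk:nonopen}
Let $q:X\to2^\N$ be a Borel surjection from a standard Borel space with no Borel section \cite[18.17]{Kec}. Let $M_x$ be the one-element structure coding $q(x)$. This family lists all models of a countable theory, and $\G$ is the kernel of $q$. If $\G$ were Borel equivalent to an open quasi-Polish groupoid, we would get a full Borel functor from the latter onto the discrete groupoid $2^\N$. Such a functor has a Borel section on objects, by the uniformization theorem stated in \cite[\S1.2]{C19}, and this would give a Borel section of $q$. So this groupoid is not Borel equivalent to any of those treated in \cite{C17,C23}.
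\end{remark}

\begin{remark}
Our proofs allow analytic index spaces, with countable maps understood as in Section~\ref{sec:fib}. Coanalytic index spaces cannot be allowed, even when $n=0$. Let $C_0,C_1\subseteq2^\N$ be disjoint coanalytic sets which no Borel set separates. Index the corresponding one-element structures by the disjoint sum $X=C_0\sqcup C_1$. Then $C_0$ is an invariant Borel subset of $X$ which no sentence defines.
\end{remark}

\begin{thebibliography}{BILV}

\bibitem[AM]{AM} T.~Austin and C.~C.~Moore, \emph{Continuity properties of measurable group cohomology}, Math.\ Ann.\ \textbf{356} (2013), 885--937.

\bibitem[BILV]{BILV} B.~Bursics, A.~Imolay-Kocsis, C.~Lyons, and Z.~Vidny\'anszky, \emph{Non-hypersmoothness of commuting functions and Borel cohomology}, arXiv:2612.04544.

\bibitem[C17]{C17} R.~Chen, \emph{Borel functors, interpretations, and strong conceptual completeness for $\mathcal L_{\omega_1\omega}$}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{372} (2019), 8955--8983; arXiv:1710.02246.

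\bibitem[C19]{C19} R.~Chen, \emph{Representing Polish groupoids via metric structures}, arXiv:1908.03268.

\bibitem[C23]{C23} R.~Chen, \emph{\'Etale structures and the Joyal--Tierney representation theorem in countable model theory}, arXiv:2310.11539.

\bibitem[Ci1]{CiA} D.-C.~Cisinski, \emph{Cat\'egories d\'erivables}, Bull.\ Soc.\ Math.\ France \textbf{138} (2010), 317--393.

\bibitem[Ci2]{CiB} D.-C.~Cisinski, \emph{Invariance de la $K$-th\'eorie par \'equivalences d\'eriv\'ees}, J.\ K-Theory \textbf{6} (2010), 505--546.

\bibitem[DHI]{DHI} D.~Dugger, S.~Hollander, and D.~C.~Isaksen, \emph{Hypercovers and simplicial presheaves}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ \textbf{136} (2004), 9--51.

\bibitem[GJ]{GJ} P.~G.~Goerss and J.~F.~Jardine, \emph{Simplicial homotopy theory}, Progress in Mathematics, vol.~174, Birkh\"auser, 1999.

\bibitem[HKL]{HKL} L.~Harrington, A.~S.~Kechris, and A.~Louveau, \emph{A Glimm--Effros dichotomy for Borel equivalence relations}, J.\ Amer.\ Math.\ Soc.\ \textbf{3} (1990), 903--928.

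\bibitem[HMS]{HMS} L.~Harrington, D.~Marker, and S.~Shelah, \emph{Borel orderings}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{310} (1988), 293--302.

\bibitem[HMM]{HMM} M.~Harrison-Trainor, R.~Miller, and A.~Montalb\'an, \emph{Borel functors and infinitary interpretations}, J.\ Symb.\ Logic \textbf{83} (2018), 1434--1456.

\bibitem[HLS]{HLS} J.~Helfer, P.~Lutz, and F.~Shinko, \emph{The Borel topos}, arXiv:2611.31809.

\bibitem[Hru]{Hru} E.~Hrushovski, \emph{Groupoids, imaginaries and internal covers}, Turkish J.\ Math.\ \textbf{36} (2012), 173--198.

\bibitem[Kam]{Kam} M.~Kamensky, \emph{Higher internal covers}, arXiv:2210.02699.

\bibitem[KS]{KS} K.~Kapulkin and K.~Szumi\l o, \emph{Internal languages of finitely complete $(\infty,1)$-categories}, Selecta Math.\ \textbf{25} (2019); arXiv:1709.09519.

\bibitem[Kec]{Kec} A.~S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol.~156, Springer, 1995.

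\bibitem[KST]{KST} A.~S.~Kechris, S.~Solecki, and S.~Todorcevic, \emph{Borel chromatic numbers}, Adv.\ Math.\ \textbf{141} (1999), 1--44.

\bibitem[Lec]{Lec} D.~Lecomte, \emph{A dichotomy characterizing analytic digraphs of uncountable Borel chromatic number in any dimension}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{361} (2009), 4181--4193.

\bibitem[Lop]{Lop} E.~G.~K.~Lopez-Escobar, \emph{An interpolation theorem for denumerably long formulas}, Fund.\ Math.\ \textbf{57} (1965), 253--272.

\bibitem[M88]{M88} M.~Makkai, \emph{Strong conceptual completeness for first-order logic}, Ann.\ Pure Appl.\ Logic \textbf{40} (1988), 167--215.

\bibitem[M93]{M93} M.~Makkai, \emph{Duality and definability in first order logic}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{105} (1993), no.~503.

\bibitem[MV]{MV} F.~Morel and V.~Voevodsky, \emph{$\mathbb A^1$-homotopy theory of schemes}, Publ.\ Math.\ IH\'ES \textbf{90} (1999), 45--143.

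\bibitem[Mos]{Mos} Y.~N.~Moschovakis, \emph{Descriptive set theory}, 2nd ed., American Mathematical Society, 2009.

\bibitem[Vau]{Vau} R.~Vaught, \emph{Invariant sets in topology and logic}, Fund.\ Math.\ \textbf{82} (1974), 269--294.

\bibitem[Wig]{Wig} D.~Wigner, \emph{Algebraic cohomology of topological groups}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{178} (1973), 83--93.

\bibitem[Zaw]{Zaw} M.~Zawadowski, \emph{Descent and duality}, Ann.\ Pure Appl.\ Logic \textbf{71} (1995), 131--188.

\end{thebibliography}

\end{document}
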